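\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\begin{center}
{\Large\textbf{Sharp Transport Rates and Covering Radius of the Harmonic Ensemble on Compact Manifolds and of the Spherical Ensemble}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} harmonic ensemble, spherical ensemble, Wasserstein metric, covering radius, hole probability}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 60G55, 49Q22, 60F10, 58J50}
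\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the distance from uniformity, in every Wasserstein metric $W_p$, $1\le p\le\infty$, of the $N$-point harmonic ensemble on an arbitrary compact manifold of dimension $d\ge2$. Its expectation has order $\min\{p,\log N\}^{1/(d+1)}N^{-1/d}$, uniformly in $p$ and $N$. In particular, the optimal rate $N^{-1/d}$ is attained for every finite $p$, with no symmetry assumption on the manifold. For $p=\infty$ we find the exact asymptotics with an explicit constant, and show that $W_\infty$ is asymptotically equal to the covering radius. The same holds for the spherical ensemble with the exponent $1/4$ in place of $1/(d+1)$; there $W_\infty\sim2\sqrt2\,(\log N)^{1/4}N^{-1/2}$.
\end{abstract}

\section{Introduction}

The points of a determinantal process repel each other, and the cost of transporting them to the uniform measure is a natural way to measure the resulting regularity. No set of $N$ points on a $d$-dimensional compact manifold is closer to uniform than a constant times $N^{-1/d}$. Borda, Grabner and Matzke \cite{BGM} proved that this rate is attained in $W_2$ by the harmonic ensembles on $\mathbb{S}^2$ and $\mathbb{T}^2$ and by the spherical ensemble, whereas independent points in dimension two miss it by a logarithmic factor. Definitions are collected in Section \ref{sec:results}.

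The harmonic ensemble was introduced on spheres in \cite{BMO}, but it makes sense on any compact manifold. Garc\'ia Arias \cite{GA1} obtained the optimal rate in $W_2$ on two-point homogeneous spaces, and on homogeneous manifolds of dimension $d\ge3$. On a general manifold his bounds are $(\log N)^{1/2}N^{-1/2}$ for $d=2$ and $N^{-2/d^2}$ for $d\ge3$. These results come from a smoothing inequality, a method that has been extended to $p\ne2$ in \cite{BC} and to random normal matrices in \cite{GA2}. Transport bounds for hyperuniform processes in Euclidean space, including bounds in $W_p$ with finite $p$ for the Ginibre ensemble, can be found in \cite{BDG,HL,LY}.

The metric $W_\infty$ records the largest displacement, and is therefore governed by rare events. It is at least the covering radius, whose asymptotics for the spherical ensemble is due to Alishahi and Zamani \cite{AZ}. For the scaling limit of the harmonic ensemble, Gouraud, Le Doussal and Schehr \cite{GLS} computed the probability of a large hole in the physics literature. Elboim, Spinka and Yakir \cite{ESY} constructed matchings of perturbed lattices whose tail is that of the hole probability, and raised the same question for other hyperuniform processes. We are not aware of an earlier determination of even the order of $W_\infty$ for the ensembles studied here.

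This paper contains the following results.
\begin{itemize}
\item We find the order of $W_p$, uniformly in $1\le p\le\infty$, for the harmonic ensemble on every compact manifold of dimension $d\ge2$ and for the spherical ensemble (Theorem \ref{thm:order}).
\item We find the exact asymptotics of $W_\infty$ and of the covering radius, and show that they agree (Theorem \ref{thm:exact}).
\item As part of the proof, we establish the hole probability exponent of \cite{GLS} rigorously, on every manifold (Proposition \ref{prop:main}).
\end{itemize}

We use Hall's marriage theorem instead of a smoothing inequality. The main point is that among all local violations of Hall's condition, an empty ball is the most likely one on the exponential scale.

\section{Results}\label{sec:results}

\subsection{The two ensembles}

Let $M$ be a compact, connected, smooth Riemannian manifold without boundary, of dimension $d\ge2$. We write $\dist$ for the geodesic distance, $B(x,r)$ for open balls, and $A^s=\{x:\dist(x,A)\le s\}$, both in $M$ and in $\R^d$. Lebesgue measure is denoted by $|\cdot|$, and $\omega_d$ is the volume of the unit ball of $\R^d$. Positive constants $c,C$ may change from line to line, and depend only on $M$ unless the context shows otherwise.

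\begin{definition}
Let $\phi_0,\phi_1,\ldots$ be any orthonormal basis of $L^2(M)$ consisting of Laplace eigenfunctions, with nondecreasing eigenvalues. The harmonic ensemble with $N$ points is the determinantal process with kernel $K(x,y)=\sum_{k<N}\phi_k(x)\overline{\phi_k(y)}$. The spherical ensemble is the process of $N$ points on the unit sphere $M=\mathbb{S}^2$ with joint density proportional to $\prod_{n<m}|x_n-x_m|^2$.
\end{definition}

The spherical ensemble is also determinantal with a projection kernel; see \cite{HKPV} for background. We denote either process by $X=\{X_1,\ldots,X_N\}$, and set
\[ \alpha=d+1\quad\textrm{for the harmonic ensemble},\qquad \alpha=4\quad\textrm{for the spherical ensemble}. \]

\subsection{The Wasserstein metric $W_p$}

For $1\le p\le\infty$, let $W_p(X)$ be the infimum of $\|\dist\|_{L^p(\pi)}$ over all couplings $\pi$ of $N^{-1}\sum_n\delta_{X_n}$ and $\Vol/\Vol(M)$.

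\begin{thm}\label{thm:order}
Let $X$ be the harmonic ensemble on $M$ or the spherical ensemble. For all $N\ge3$ and $1\le p\le\infty$ we have, with $q=\min\{p,\log N\}$,
\[ c\,\frac{q^{1/\alpha}}{N^{1/d}}\le\E W_p(X)\le\big(\E W_p(X)^q\big)^{1/q}\le C\,\frac{q^{1/\alpha}}{N^{1/d}} . \]
\end{thm}

All the upper bounds come from a single coupling, whose displacement exceeds $tN^{-1/d}$ with probability at most $Ce^{-ct^\alpha}$ (Lemma \ref{lem:coupling}). The assumption $d\ge2$ is necessary, since on the circle $\E W_2^2$ has order $N^{-2}\log N$ \cite{BGM}. For finite $p$ we determine only the order, and do not prove that $N^{1/d}W_p(X)$ converges.

On the flat torus our definition uses the frequencies in a ball, whereas \cite{BGM} uses those in a cube. Remark \ref{rem:cube} gives the optimal rate for all finite $p$ for that process too.

\subsection{The metric $W_\infty$ and the covering radius}

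The covering radius $\mathrm{cov}(X)=\max_{y\in M}\dist(y,X)$ is a trivial lower bound for $W_\infty(X)$. It turns out to be asymptotically exact.

\begin{thm}\label{thm:exact}
Let $Z_N$ be either $W_\infty(X)$ or $\mathrm{cov}(X)$. The following limits hold as $N\to\infty$, in probability and in $L^q$ for every finite $q$.
\begin{enumerate}
\item[(i)] For the harmonic ensemble on $M$,
\[ \frac{N^{1/d}Z_N}{(\log N)^{1/(d+1)}}\to\frac{(\omega_d\Vol(M))^{1/d}}{2\pi}\left(\frac{(d+1)\,(d+1)!}{2}\right)^{1/(d+1)} . \]
\item[(ii)] For the spherical ensemble, $N^{1/2}Z_N/(\log N)^{1/4}\to2\sqrt2$.
\end{enumerate}
\end{thm}

For example, the harmonic ensemble on $\mathbb{S}^2$ satisfies $W_\infty(X)\sim(9\log N)^{1/3}N^{-1/2}$. The statement on the covering radius in (ii) is the result of \cite{AZ} mentioned above.

For independent uniform points in a cube, $W_\infty$ has order $(\log N)^{3/4}N^{-1/2}$ if $d=2$ \cite{LS}, and $(\log N)^{1/d}N^{-1/d}$ if $d\ge3$ \cite{SY}. Thus $W_\infty$ detects the repulsion in every dimension, and it also distinguishes between the two ensembles on $\mathbb{S}^2$.

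\subsection{Estimates on the microscopic scale}

For the harmonic ensemble let
\[ \rho=\frac{\omega_d}{(2\pi)^d},\qquad\kappa=\frac{\rho\,\omega_{d+1}}{d+1}=\frac{2}{(d+1)\,(d+1)!}, \]
and for the spherical ensemble let $\rho=1/\pi$ and $\kappa=1/4$. Define $\lambda$ by $\rho\lambda^d\Vol(M)=N$. \emph{From now on all distances on $M$ are multiplied by $\lambda$}, and volumes, kernels and $W_p$ refer to the rescaled metric. Both $\mu=\sum_n\delta_{X_n}$ and $\sigma=\rho\Vol$ then have mass $N$. We put
\[ D(f)=\mu(f)-\sigma(f)=\int f\dd(\mu-\sigma). \]
In these units Theorem \ref{thm:order} says that $W_p$ has order $q^{1/\alpha}$, and Theorem \ref{thm:exact} says that
\[ Z_N/r_N\to1,\qquad r_N=(\kappa^{-1}\log N)^{1/\alpha}. \]

Given $x\in M$, an orthonormal frame at $x$ and $r\ge1$, define $\nu_x(A)=\mu(\exp_x(rA))/(\rho r^d)$ for bounded sets $A\subset\R^d$. In the next statement and in Section \ref{sec:local}, asymptotic notation refers to $r\to\infty$ subject to $r\le(\log N)^{1/2}$, and is uniform in $x$ and the frame.

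\begin{prop}\label{prop:main} Both ensembles have the following properties.
\begin{enumerate}
\item[(i)] If $|f|\le1$, $f$ has Lipschitz constant at most $1/R$, and $\sigma(\{f\ne0\})\le V$, then
\[ \Prob(|D(f)|>\delta V)\le2\exp\big(-c\,\delta^{5/2}VR^{\alpha-d}\big),\qquad C/\lambda\le\delta\le1. \]
\item[(ii)] For every nonempty compact $A\subset\R^d$ and $\varepsilon>0$ there is $\eta>0$ such that for all large $r$, each of the events
\begin{equation}\label{events}
\nu_x(A^1)\le|A|+\eta\qquad\textrm{and}\qquad\nu_x(A)\ge|A^1|-\eta
\end{equation}
has probability at most $\exp(-(\kappa-\varepsilon)r^\alpha)$.
\item[(iii)] $\Prob\big(\mu(B(x,r))=0\big)=\exp(-(\kappa+o(1))r^\alpha)$.
\end{enumerate}
\end{prop}

The upper bound in (iii) is the case $A=\{0\}$ of (ii). We prove (i) in Section \ref{sec:linear}, the rest in Section \ref{sec:local}, and deduce the theorems in Section \ref{sec:wass}.

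\section{Linear statistics}\label{sec:linear}

For the spherical ensemble we use Berman's sub-Gaussian inequality \cite{Be1,Be2}: for every real Lipschitz function $f$,
\begin{equation}\label{berman}
\log\E e^{D(f)}\le\frac1{8\pi}\int_M|\nabla f|^2\dd\Vol .
\end{equation}
The right hand side is not affected by our rescaling.

For the harmonic ensemble, let $H=-\Delta$ have eigenvalues $\gamma_k^2$ with $\gamma_k\ge0$. Let $P$ be the projection with kernel $K$, and $E_t$ the projection onto the span of the $\phi_k$ with $\gamma_k\le t$. H\"ormander's local Weyl law \cite{Ho} states in our units that
\begin{equation}\label{weyl}
E_t(x,x)=\rho t^d+O(1/\lambda),\qquad0\le t\le2 .
\end{equation}
In particular, $\gamma_{N-1}$ and $\gamma_N$ are $1+O(1/\lambda)$, and $K(x,y)=E_1(x,y)+O(1/\lambda)$ by the Cauchy--Schwarz inequality. Hence the near-diagonal form of the same theorem \cite[Theorem 4.4]{Ho} gives, uniformly for $|u|,|v|\le\log N$,
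\begin{equation}\label{offdiag}
K(\exp_xu,\exp_xv)=K_0(u,v)+O(\lambda^{-1/2}),\qquad K_0(u,v)=\frac1{(2\pi)^d}\int_{|\xi|\le1}e^{i\langle u-v,\xi\rangle}\dd\xi .
\end{equation}

The following proof combines the ground state representation with a spectral splitting of the kind used by Rumin \cite{Ru}; compare also \cite{FLLS}.

\begin{proof}[Proof of Proposition \ref{prop:main} (i)]
For the spherical ensemble, \eqref{berman} and Markov's inequality give the stronger bound $2\exp(-2\delta^2VR^2)$.

Consider the harmonic ensemble. Let $g=tf$, $\ell=|t|/R$ and $S=\{f\ne0\}$. Reweighting the law of $X$ by $e^{\mu(g)}$ gives the determinantal process of the orthogonal projection $Q$ onto $e^{g/2}\operatorname{Ran}P$. Thus
\begin{equation}\label{tilt}
\frac{\mathrm{d}}{\mathrm{d}t}\log\E e^{t\mu(f)}=\int f(x)Q(x,x)\dd\Vol(x).
\end{equation}
For $s\in\operatorname{Ran}P$, integration by parts gives
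\[ \int|\nabla(e^{g/2}s)|^2=\operatorname{Re}\int(Hs)\overline s\,e^g+\frac14\int|\nabla g|^2|s|^2e^g . \]
We sum this over a basis of $\operatorname{Ran}P$ that is orthonormal for the weight $e^g$. Since $H$ preserves $\operatorname{Ran}P$, the first terms on the right add up to $\tr(HP)$. Therefore
\[ \mathcal{E}:=\tr(HQ)-\tr(HP)\le\frac{\ell^2}4\int_SQ(x,x)\dd\Vol(x). \]
Put $q_k=\langle Q\phi_k,\phi_k\rangle\in[0,1]$. As $\sum_kq_k=N$,
\[ \mathcal{E}=\sum_{k<N}(\gamma_N^2-\gamma_k^2)(1-q_k)+\sum_{k\ge N}(\gamma_k^2-\gamma_N^2)q_k . \]
All terms are nonnegative, so for $C/\lambda\le\eta\le1$ we obtain
\[ \|(1-E_{1+\eta})Q\|_\HS^2+\|(1-Q)E_{1-\eta}\|_\HS^2\le C\mathcal{E}/\eta . \]
If $0\le\psi\le1_S$, the triangle inequality now shows that
\begin{equation}\label{rumin}
\|\psi^{1/2}E_{1-\eta}\|_\HS-(C\mathcal{E}/\eta)^{1/2}\le\|\psi^{1/2}Q\|_\HS\le\|\psi^{1/2}E_{1+\eta}\|_\HS+(C\mathcal{E}/\eta)^{1/2}.
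\end{equation}
Here $\|\psi^{1/2}Q\|_\HS^2=\int\psi(x)Q(x,x)\dd\Vol(x)$, and the other two norms are given by \eqref{weyl}.

If $\ell\le c$, the choice $\psi=1_S$, $\eta=1$ yields $\int_SQ(x,x)\le CV$, and hence $\mathcal{E}\le C\ell^2V$. Next apply \eqref{rumin} to the positive and negative parts of $f$, with $\eta$ a small multiple of $\delta$. For $\ell\le c\delta^{3/2}$ we find that \eqref{tilt} differs from $\sigma(f)$ by at most
\[ CV(\eta+\ell\eta^{-1/2}+\ell^2\eta^{-1})\le\delta V/2. \]
Thus $\log\E e^{tD(f)}\le|t|\delta V/2$ for $|t|\le c\delta^{3/2}R$, and Markov's inequality finishes the proof.
\end{proof}

\section{Local large deviations}\label{sec:local}

\subsection{Parallel sets}

By the Brunn--Minkowski inequality, every nonempty compact $A\subset\R^d$ satisfies
\begin{equation}\label{BM}
(|A^s|/\omega_d)^{1/d}\ge(|A|/\omega_d)^{1/d}+s .
\end{equation}
For a nonempty closed set $Z\subset\R^d$, let $w(s)=|\{0<\dist(\cdot,Z)<s\}|$. We need Kneser's inequality \cite{Kn}
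\begin{equation}\label{kneser}
w(s)\ge s^dw(1),\qquad0<s\le1 .
\end{equation}
To see it, let $z(x)$ be a point of $Z$ nearest to $x$. Then $\langle z(x)-z(y),x-y\rangle\ge0$. So the map $x\mapsto(1-s)z(x)+sx$ has a $(1/s)$-Lipschitz inverse, and it multiplies $\dist(\cdot,Z)$ by $s$.

We will take either $Z=A$, or $Z=A^*$, the closure of $\R^d\setminus A^1$. Note that $\partial A^1$ is a null set, and that $\{\dist(\cdot,A^*)\ge1\}$ is a compact set containing $A$ whose $1$-neighbourhood lies in $A^1$. Hence, if $|A^1|=\omega_d(a+1)^d$, then \eqref{BM} gives for both choices of $Z$ that $a\ge0$ and
\begin{equation}\label{layer}
w(1)\ge\omega_d\big((a+1)^d-a^d\big)\ge\omega_d .
\end{equation}

\subsection{Spherical ensemble}

\begin{proof}[Proof of Proposition \ref{prop:main} (ii) and (iii) for the spherical ensemble]
Take $Z=A$ for the first event in \eqref{events}, and $Z=A^*$ for the second. Let $f=(1-\dist(\cdot,Z)^2)_+$ and $J=\int_0^1sw(s)\dd s$. By \eqref{kneser} and \eqref{layer} we have $J\ge w(1)/4\ge\pi/4$, and
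\[ \int_{\R^2\setminus Z}f=2J,\qquad\int_{\R^2}|\nabla f|^2=4(w(1)-2J)\le8J . \]
Put $h=-f$ for the first event, and $h=1-f$ for the second. In both cases $h$ has compact support, and the event implies $\nu_x(h)-\int h\ge2J-\eta$. Applying \eqref{berman} to the function $\exp_x(ru)\mapsto r^2h(u)$, we see that the probability is at most $\exp(-r^4(J-\eta-o(1))/\pi)$. This proves (ii).

Let $m=\sigma(B(x,r))\sim r^2$, and let $S$ be binomial with parameters $N$ and $m/N$. The number of points in $B(x,r)$ is a sum of independent Bernoulli variables with means $\Prob(S>k)$, $0\le k<N$ \cite{AZ}. So the hole probability is $\prod_k\Prob(S\le k)$. The factors with $k\ge m$ are at least $1/2$, and $\sum_k\Prob(S>k)=m$, so their product is at least $4^{-m}$. For $k<m$ we use $\Prob(S=k)\ge e^{-m}m^k/(2\,k!)$. By Stirling's formula the whole product is at least $\exp(-m^2/4-O(m\log m))$, which proves (iii).
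\end{proof}

\subsection{Weighted Paley--Wiener spaces}

Let $PW_t$ be the space of functions in $L^2(\R^d)$ with spectrum in $\{|\xi|\le t\}$. For every $y$,
\begin{equation}\label{PW}
\sup\{|s(y)|^2:s\in PW_t,\ \|s\|_2\le1\}=\rho t^d .
\end{equation}
The kernel $K_0$ in \eqref{offdiag} defines the projection $P_0$ onto $PW_1$ and a determinantal process $Y$ on $\R^d$. For a bounded real function $F$ with compact support, let
\[ L(F)=\log\E e^{Y(F)}=\log\det\nolimits_{PW_1}(P_0e^FP_0),\qquad\rho_F(y)=\sup_{0\ne s\in PW_1}\frac{|s(y)|^2e^{F(y)}}{\int|s|^2e^F} . \]
The functional $L$ is increasing and convex. Differentiating the determinant along a family $F_t$ gives
\begin{equation}\label{dL}
\frac{\mathrm{d}}{\mathrm{d}t}L(F_t)=\int(\partial_tF_t)\,\rho_{F_t}.
\end{equation}
We also use the following special case of Kovrijkine's quantitative Logvinenko--Sereda theorem \cite{Ko}:
\begin{equation}\label{kov}
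\int_{|y|>r}|s|^2\ge e^{-Cr}\int_{\R^d}|s|^2,\qquad s\in PW_1,\ r\ge1 .
\end{equation}

Our first lemma reduces the local problems on $M$ to the process $Y$.

\begin{lem}\label{lem:transfer}
Let $\varphi$ be supported in a ball $B=B(0,O(r))\subset\R^d$, with $-1\le\varphi\le e^{O(r)}$, and view it also as a function on $M$ by means of $\exp_x$. Then the harmonic ensemble satisfies
\[ \E\prod_{y\in X}(1+\varphi(y))=(1+o(1))\,\E\prod_{y\in Y}(1+\varphi(y)). \]
\end{lem}

\begin{proof}
The two expectations are $\det(1+\varphi K_1)$ and $\det(1+\varphi K_0)$ on $L^2(B)$, where $K_1$ is $K$ in normal coordinates, multiplied on both sides by the square root of the volume density. By \eqref{offdiag}, the kernel of $K'=K_1-K_0$ is $O(\lambda^{-1/2})$. Note that $e^{O(r)}=\lambda^{o(1)}$. By \eqref{kov}, the operators $K_s=K_0+sK'$, $0\le s\le1$, therefore satisfy $0\le K_s\le1-e^{-O(r)}$. Hence $1+K_s^{1/2}\varphi K_s^{1/2}\ge e^{-O(r)}$, and $\|(1+\varphi K_s)^{-1}\|\le e^{O(r)}$. It follows that
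\[ \frac{\mathrm{d}}{\mathrm{d}s}\log\det(1+\varphi K_s)=\tr(\varphi K')-\tr\big((1+\varphi K_s)^{-1}\varphi K_s\varphi K'\big)=O(\lambda^{-1/2+o(1)}), \]
where we estimated $K_s$ and $K'$ in the last trace by their Hilbert--Schmidt norms.
\end{proof}

We give two estimates for $\rho_F$. The first one multiplies by a peak function, a classical device for Christoffel functions.

\begin{lem}\label{lem:peak}
Let $A\subset\R^d$ be nonempty and compact, and $R>0$. Put $q=(R^2-\dist(\cdot,A)^2)_+^{1/2}$, $\Phi=2\int q$ and $F_t(y)=2\log\cosh(trq(y/r))$. Then
\begin{align*}
L(-F_t)&\le-\rho r^{d+1}\left(\frac{1-(1-t)^{d+1}}{d+1}\,\Phi-o(1)\right),&&0\le t\le1,\\
L(F_t)&\le\rho r^{d+1}\,\frac{(1+t)^{d+1}-1}{d+1}\,\Phi,&&t\ge0 .
\end{align*}
\end{lem}

\begin{proof}
Fix $y_0$ with $q(y_0/r)>0$, and let $a$ be a point of $rA$ nearest to $y_0$. The function
\[ g(z)=\cosh\Big(t\sqrt{r^2R^2-\textstyle\sum_j(z_j-a_j)^2}\Big) \]
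is entire. Since $(\operatorname{Re}\sqrt\zeta)^2=(|\zeta|+\operatorname{Re}\zeta)/2$, we have $|g(z)|\le e^{t(rR+|\operatorname{Im}z|)}$, so the spectrum of $g$ lies in $\{|\xi|\le t\}$. On $\R^d$ we have $|g|^2\le e^{F_t}$, with equality at $y_0$.

If $s\in PW_{1-t}$, then $gs\in PW_1$, and \eqref{PW} gives $\rho_{-F_t}(y_0)\ge\rho(1-t)^d$. If $s\in PW_1$, then $gs\in PW_{1+t}$, and \eqref{PW} gives $\rho_{F_t}(y_0)\le\rho(1+t)^d$. It remains to integrate \eqref{dL}, using $\partial_tF_t(ru)=2rq(u)\tanh(trq(u))$ and dominated convergence.
\end{proof}

For a unit vector $e$, let $|\partial_e|$ be the Fourier multiplier $|\langle\xi,e\rangle|$.

\begin{lem}\label{lem:urysohn}
Let $h\in C_c^\infty(\R^d)$ be real and $F(y)=rh(y/r)$. Let $v$ be the average of $v_e=\frac12|\partial_e|h$ over all unit vectors $e$. Then, uniformly in $u\in\R^d$ and $|t|\le1$,
\[ \rho_{tF}(ru)\le\rho\,(1+tv(u))_+^d+o(1). \]
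In dimension $d=2$ we have $v=\pi^{-1}(-\Delta)^{1/2}h$.
\end{lem}

\begin{proof}
All estimates below are uniform when $h$ is replaced by $th$, so we take $t=1$. Let $s\in PW_1$ be such that $S=se^{F/2}$ has norm $\|S\|_2=1$. We have to bound $|S(y_0)|^2$, where $y_0=ru$.

Let $H_e$ be the multiplier $-i\operatorname{sgn}\langle\xi,e\rangle$. The Fourier transform of $F-iH_eF$ is integrable and supported in $\{\langle\xi,e\rangle\le0\}$. Hence $S_e=s\exp((F-iH_eF)/2)$ has spectrum in $\{\langle\xi,e\rangle\le1\}$, and $S=S_ee^{iH_eF/2}$. Write
\[ \tfrac12H_eF(y)=\tfrac12H_eF(y_0)+\langle a_e,y-y_0\rangle+\theta_e(y), \]
where $a_e=\frac12\nabla H_eh(u)$, so that $\langle a_e,e\rangle=v_e(u)$. All derivatives of $H_eh$ are bounded uniformly in $e$. Therefore, with $\ell=r^{1/2}$, all derivatives of $\theta_e(y_0+\ell\,\cdot)$ are uniformly bounded on the unit ball.

Fix a smooth $0\le\chi\le1$ supported in the unit ball with $\chi(0)=1$, and let $G(y)=\chi((y-y_0)/\ell)S(y)$. For every $e$ we have shown that
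\[ G(y)=\chi_e((y-y_0)/\ell)\,\widetilde S_e(y), \]
where the $\chi_e$ form a bounded set in $C_c^\infty$, and $\widetilde S_e$ has norm $1$ and spectrum in $\{\langle\xi,e\rangle\le1+v_e(u)\}$. Put $b(\xi)=\max_e(\langle\xi,e\rangle-1-v_e(u))$, and note that $b(\xi)\ge|\xi|-C$. If $b(\xi)>0$, we use the maximizing $e$ and the Cauchy--Schwarz inequality in the convolution for $\widehat G$ to obtain
\[ |\widehat G(\xi)|\le C\ell^{d/2}(\ell\,b(\xi))^{-d-1}. \]
So for fixed $\eta>0$, the integral of $|\widehat G|$ outside the convex set $\Omega=\{b\le\eta\}$ is $o(1)$. Fourier inversion and Plancherel's theorem give
\[ |S(y_0)|=|G(y_0)|\le\big(|\Omega|/(2\pi)^d\big)^{1/2}+o(1). \]
If $\Omega$ is nonempty, its support function is at most $1+v_e(u)+\eta$. Urysohn's inequality \cite{Sc} bounds the volume of a convex body by that of the ball with the same mean width, hence $|\Omega|\le\omega_d(1+v(u)+\eta)_+^d$. Now let $\eta\to0$.
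\end{proof}

\subsection{Harmonic ensemble}

\begin{proof}[Proof of Proposition \ref{prop:main} (ii) for the harmonic ensemble]
We combine Markov's inequality with Lemma \ref{lem:transfer}. This will bound each probability by $\exp(-\rho r^{d+1}(I-O(\eta)-o(1)))$ for some $I$, and we have to show that $I\ge\kappa/\rho$.

Let $y(z)=\sqrt{1-z^2}$ and $m=\|y\|_{L^d(0,1)}$. Then $\sqrt{2/3}\le m\le1$ and $\kappa/\rho=2\omega_dm^d/(d+1)$. In Lemma \ref{lem:peak} we have $\Phi=2R\int_0^1|A^{Ry(z)}|\dd z$. We will use the polynomial
\[ \Pi(k)=1-(d+1)k^d+dk^{d+1}=(1-k)^2\sum_{j=0}^{d-1}(j+1)k^j . \]

\emph{The first event.} Take $R=1$. Since $0\le F_t\le2tr1_{rA^1}$, Lemma \ref{lem:peak} allows
\[ I=\frac{1-(1-t)^{d+1}}{d+1}\,\Phi-2t|A| . \]
Write $|A|=\omega_da^d$ and $b=\|a+y\|_{L^d(0,1)}$. By \eqref{BM}, $\Phi\ge2\omega_db^d$. We choose $1-t=k=a/b$. As $b\ge(1+a)m$, we get
\[ \frac{d+1}{2\omega_d}I\ge b^d\Pi(k)\ge m^{d-2}\,b^2(1-k)^2(1+2k). \]
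If $a\le4/7$, then
\[ b^2(1-k)^2(1+2k)\ge b^2-3a^2\ge m^2+\tfrac43a-\tfrac73a^2\ge m^2. \]
If $a\ge4/7$, we use $a+\pi/4\le b\le a+1$. Then $k\ge4/11$, and the same expression is at least $(\pi/4)^2\cdot19/11>1\ge m^2$. In both cases $I\ge\kappa/\rho$.

\emph{The second event.} Now write $|A^1|=\omega_d(a+1)^d$, and take $R=1/(3m)<1$. By \eqref{BM}, $|A^s|\le\omega_d(a+s)^d$ for $s\le1$. Minkowski's inequality thus gives $\Phi\le2R\omega_db^d$ with $b=a+1/3$. Since $F_t\ge0$, and $F_t\ge2trR-2\log2$ on $rA$, Lemma \ref{lem:peak} allows
\[ I=2tR|A^1|-\frac{(1+t)^{d+1}-1}{d+1}\,\Phi . \]
With $1+t=k=(a+1)/b$ we obtain
\[ \frac{d+1}{2\omega_d}I\ge Rb^d\Pi(k)=\frac4{27m}\sum_{j=0}^{d-1}(j+1)(a+1)^jb^{d-2-j}. \]
If $d\ge3$, the last term of the sum is at least $3(a+1)^2/(a+1/3)\ge8$, so the right hand side is at least $32/27>m^d$. If $d=2$ and $a\le3/2$, the sum is $1+2k\ge41/11$, and
\[ \tfrac4{27}\cdot\tfrac{41}{11}>0.55>(2/3)^{3/2}=m^3. \]
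In both cases $I\ge\kappa/\rho$.

There remains the case $d=2$, $a>3/2$, where $\kappa/\rho=4\pi/9$. Let $Z=A^*$ and $w(1)=\pi W$. By \eqref{layer}, $W\ge2a+1\ge4$, and so $a+1\le5W/8$. Put
\[ h=T\min\{1,(2\dist(\cdot,Z)-1)_+\},\qquad T=\tfrac34W^{-1/2}. \]
Then $h=T$ on $A$. Using \eqref{kneser},
\begin{gather*}
T|A^1|-\int h=2T\int_{1/2}^1w(s)\dd s\ge\frac{7\pi}{12}TW,\\
\|\nabla h\|_2^2=4T^2\big(w(1)-w(1/2)\big)\le3\pi T^2W,\qquad\|h\|_2^2\le\pi T^2(a+1)^2 .
\end{gather*}
Let $\tilde h$ be a mollification of $h$. It has the same integral, its norms are not larger, $0\le\tilde h\le T$, and it is as close to $T$ on $A$ as we wish. Apply Lemma \ref{lem:urysohn} to $\tilde h$, and note that $\|v\|_2=\|\nabla\tilde h\|_2/\pi$. By \eqref{dL},
\[ \frac{L(r\tilde h(\cdot/r))}{\rho r^3}\le\int\tilde h\Big(1+v+\frac{v^2}3\Big)+o(1)\le\int h+\frac{\|h\|_2\|\nabla h\|_2}{\pi}+\frac{T\|\nabla h\|_2^2}{3\pi^2}+o(1). \]
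Hence $I/\pi$ can be taken arbitrarily close to
\[ \frac7{12}TW-\frac{T^2(a+1)\sqrt{3W}}\pi-\frac{T^3W}{\pi^2}\ge\Big(\frac7{16}-\frac{45\sqrt3}{128\pi}\Big)\sqrt W-\frac{27}{64\pi^2\sqrt W}>0.46>\frac49 .\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} (iii) for the harmonic ensemble]
By Lemma \ref{lem:transfer}, it is enough to prove the lower bound for $Y$. Let $h$ be the mollification of $2(1-|u|^2)_+^{1/2}$ by a nonnegative kernel supported in $B(0,\varepsilon)$. Then $\int h=\omega_{d+1}$, and $h\le C\sqrt\varepsilon$ outside $B(0,1-\varepsilon)$.

Before mollification, the restriction to a line meeting the unit ball has the form $2(a^2-z^2)_+^{1/2}$. The half-Laplacian of this function of $z$ equals $2$ on $(-a,a)$. Hence $v=1$ on $B(0,1-\varepsilon)$. Put $F=rh(\cdot/r)$, $B'=B(0,(1-\varepsilon)r)$ and $B=B(0,(1+\varepsilon)r)$. By Lemma \ref{lem:urysohn},
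\begin{equation}\label{inside}
\rho_{-tF}\le\rho(1-t)^d+o(1)\quad\textrm{on }B',\qquad0\le t\le1 .
\end{equation}
The integral $\int_B\rho_{-tF}$ is the sum of the eigenvalues on $PW_1$ of the Rayleigh quotient
\[ \frac{\int_B|s|^2e^{-tF}}{\int_B|s|^2e^{-tF}+\int_{\R^d\setminus B}|s|^2}. \]
The quotient decreases in $t$, so $\int_B\rho_{-tF}\le\rho|B|$ by the min-max principle. We use this on $B\setminus B'$ and \eqref{inside} on $B'$. Then \eqref{dL} gives
\[ L(-F)\ge-(\kappa+C\sqrt\varepsilon+o(1))r^{d+1}. \]
Let $\tau=C'r$ with a large constant $C'$. By monotonicity, convexity, and \eqref{inside} with $t=1$,
\[ L(-\tau1_{B'})\ge L(-F-\tau1_{B'})\ge L(-F)-\tau\int_{B'}\rho_{-F}=L(-F)-o(r^{d+1}). \]
Finally, the eigenvalues $\beta_j$ of $P_01_{B'}P_0$ have sum $\rho|B'|$, and $1-\beta_j\ge e^{-Cr}$ by \eqref{kov}. Therefore
\[ e^{L(-\tau1_{B'})}=\prod_j(1-\beta_j+\beta_je^{-\tau})\le2\prod_j(1-\beta_j)=2\,\Prob(Y(B')=0). \]
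Since $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

\section{Wasserstein metric}\label{sec:wass}

We treat both ensembles together, and may assume that $N$ is large. The rescaled manifold has diameter comparable to $\lambda$, and $\sigma(B(x,R))$ is comparable to $R^d$ for $R\le C\lambda$. The doubling property and the $L^1$ Poincar\'e inequality hold on all balls, with constants independent of $N$.

We use Hall's theorem in the following form. Given a positive function $s$, there is a coupling of $\mu$ and $\sigma$ supported on $\{(x,y):\dist(x,y)\le s(x)\}$ if and only if
\begin{equation}\label{hall}
\sigma(A)\le\mu(\{x:\dist(x,A)\le s(x)\})\qquad\textrm{for all closed }A\subseteq M .
\end{equation}

\subsection{A multiscale decomposition}

For each $R=2^j$, $j\in\mathbb{Z}$, fix a maximal $R$-separated set $\mathcal{N}_R\subset M$. Let $(\psi_z)_{z\in\mathcal{N}_R}$ be the partition of unity obtained by normalizing the functions $(2-\dist(\cdot,z)/R)_+$. For a Lipschitz function $f$, let $f_z$ be its mean on $B(z,R)$, and $T_Rf=\sum_zf_z\psi_z$.

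A \emph{cell} of scale $R\le\operatorname{diam}M$ and centre $z$ is a nonzero product $\psi=\psi_z\psi_{z'}$ with $z\in\mathcal{N}_R$, $z'\in\mathcal{N}_{2R}$. We put $B_\psi=B(z,8R)$ and $a_\psi=f_z-f_{z'}$. The cells of scale $R$ form a partition of unity with Lipschitz constants at most $C/R$, and the balls $B_\psi$ have bounded overlap. Summing $a_\psi\psi$ over them gives $T_Rf-T_{2R}f$. By telescoping and the Poincar\'e inequality,
\begin{equation}\label{decomp}
f=\mathrm{const}+\sum_\psi a_\psi\psi,\qquad|a_\psi|\le CR^{1-d}\int_{B_\psi}|\nabla f|\dd\sigma .
\end{equation}
The series converges uniformly, and $D$ vanishes on constants.

Fix a large constant $C_0$. For $t\ge1$, call a point $x$ \emph{$t$-regular} if every cell $\psi$ of scale $R\ge t$ with $x\in B_\psi$ satisfies
\[ |D(\psi)|\le R^d\big((t/R)^{11/10}+C_0/\lambda\big). \]
This condition weakens as $t$ grows, and is void for $t>\operatorname{diam}M$. It implies that $\mu(B(x,2t))\le Ct^d$.

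By Proposition \ref{prop:main} (i), a given cell violates the inequality with probability at most $2\exp(-c(t/R)^{11/4}R^\alpha)$. As $\alpha\ge3$, this is at most $2\exp(-ct^\alpha(R/t)^{1/4})$. Summing over the cells, we obtain for all $b\ge1$ that
\begin{equation}\label{irregular}
\Prob\big(\textrm{some point of }B(x,bt)\textrm{ is not }t\textrm{-regular}\big)\le Cb^de^{-ct^\alpha}.
\end{equation}

Let $\Lambda\ge1$, let $t(\cdot)\ge1$ be a function such that each $x$ is $t(x)$-regular, and let $\mathcal{A}$ be a family of cells. Suppose that the scale of every $\psi\in\mathcal{A}$ is at least $\Lambda t(x)$ for all $x\in B_\psi$. Then \eqref{decomp} and the summation of two geometric series give
\begin{equation}\label{large}
\Big|D\Big(\sum_{\psi\in\mathcal{A}}a_\psi\psi\Big)\Big|\le C\int|\nabla f(x)|\big(\Lambda^{-1/10}t(x)+1\big)\dd\sigma(x).
\end{equation}

\subsection{The order of $W_p$}

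The idea of applying Hall's theorem with a random, slowly varying length scale is taken from Sodin and Tsirelson \cite{ST}.

\begin{lem}\label{lem:coupling}
There is a random $1$-Lipschitz function $r_*\ge1$ on $M$, with $\Prob(r_*(y)>t)\le Ce^{-ct^\alpha}$ for all $y$ and $t$, such that $\mu$ and $\sigma$ have a coupling supported on $\{(x,y):\dist(x,y)\le Cr_*(y)\}$.
\end{lem}

\begin{proof}
Let $b\ge100$ be a constant to be chosen, and $\varepsilon=1/(100b)$. Let $r_0(x)$ be the least power of two $t\ge1$ for which $x$ is $t$-regular, and set
\[ r_*(x)=\sup_y\big(r_0(y)-\varepsilon\dist(x,y)\big). \]
This function is $\varepsilon$-Lipschitz, $1\le r_*\le C\lambda$, and every $x$ is $r_*(x)$-regular. If $r_*(x)>t\ge2$, then for some power of two $s>t/2$, a point of $B(x,2s/\varepsilon)$ is not $s$-regular. So \eqref{irregular} gives the tail bound.

It remains to verify \eqref{hall} with $s(x)=4br_*(x)$, since $\dist(x,y)\le4br_*(x)$ implies $r_*(x)\le2r_*(y)$. In the rest of the proof $C$ is independent of $b$. For a nonempty closed set $A$, put
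\[ u=\dist(\cdot,A)/r_*,\qquad U(s,t)=\{s<u\le t\},\qquad f=\min\{1,(2-u/b)_+\}. \]
Then $|\nabla f|\le2/(br_*)$ on $U(b,2b)$, and $\nabla f=0$ almost everywhere else.

Let $\mathcal{A}$ consist of the cells whose scale $R$ and centre $z$ satisfy $R\ge2r_*(z)$. For such a cell $r_*\le R$ on $B_\psi$. By \eqref{large}, these cells contribute at most $(C/b)\sigma(U(b,2b))$ to $|D(f)|$.

Let $g$ be the sum of the other terms $a_\psi\psi$. If one of them is nonzero at $x$, then $R\le3r_*(x)$ and $B_\psi\subseteq B(x,30r_*(x))$, and $B_\psi$ meets $U(b,2b)$. Hence $|g|\le C/b$, and $g$ vanishes outside $U(b/2,3b)$. By Fubini's theorem and regularity,
\begin{align*}
\mu(U(b/2,3b))&\le C\int_{U(b/2,3b)}\frac{\sigma(B(x,r_*(x)))}{r_*(x)^d}\dd\mu(x)\\
&\le C\int_{U(0,4b)}\frac{\mu(B(y,2r_*(y)))}{r_*(y)^d}\dd\sigma(y)\le C\sigma(U(0,4b)).
\end{align*}
Altogether $|D(f)|\le(C/b)\sigma(U(0,4b))$.

If $x\in U(b,4b)$, a shortest path from $x$ to $A$ contains a point $w$ with $u(w)=b/2$. Then $x\in B(w,5br_*(w))$ and $B(w,br_*(w)/4)\subseteq U(0,b)$. The Vitali covering lemma and doubling therefore give $\sigma(U(0,4b))\le C\sigma(U(0,b))$. For $b$ large enough we conclude that
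\[ \mu(\{u\le4b\})\ge\mu(f)\ge\sigma(A)+(1-C/b)\,\sigma(U(0,b))\ge\sigma(A).\qedhere \]
\end{proof}

For the lower bounds, take at least $cN/r^d$ disjoint balls of radius $r$, and let $\mathcal{H}_r$ be the number of empty ones. For disjoint sets $B,B'$, Fischer's inequality gives $\det(1-K_{B\cup B'})\le\det(1-K_B)\det(1-K_{B'})$, where $K_B=1_BK1_B$. So the events that the balls are empty are pairwise negatively correlated. Together with Proposition \ref{prop:main} (iii), this shows that
\begin{equation}\label{holes}
\operatorname{Var}\mathcal{H}_r\le\E\mathcal{H}_r,\qquad\E\mathcal{H}_r\ge Ne^{-(\kappa+o(1))r^\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:order}]
If $p\le\log N$, then Lemma \ref{lem:coupling} gives
\[ \E W_p^p\le C^p\sup_y\E r_*(y)^p\le(Cp^{1/\alpha})^p. \]
If $p>\log N=q$, we use $W_p\le C\max r_*$. We have $r_*\ge\frac12\max r_*$ on a ball of radius $1/2$, so
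\[ \E W_p^q\le C^q\,\E\int r_*^q\dd\sigma\le N(Cq^{1/\alpha})^q. \]
Since $N^{1/q}=e$, the upper bound follows.

For the lower bound it suffices to consider $W_q\le W_p$. We always have $W_1\ge c$, because $N$ balls of a small fixed radius carry at most half of $\sigma$. So we may assume that $q$ is large. Choose $r$ with $4\kappa r^\alpha=q$. By \eqref{holes} and Chebyshev's inequality, $\mathcal{H}_r\ge Ne^{-q/2}$ with probability at least $1/2$. In each empty ball, the mass of the concentric ball of radius $r/2$ must travel a distance at least $r/2$. On this event $W_q^q\ge ce^{-q/2}(r/2)^q$, as required.
\end{proof}

\begin{remark}\label{rem:cube}
The upper bound used only \eqref{irregular}. Consider the ensemble on $\mathbb{T}^d$ with frequencies in a cube, rescaled to unit intensity. The formula in \cite{BGM} for the variance of exponential sums gives $\operatorname{Var}D(\psi)\le C\|\psi\|_2\|\nabla\psi\|_2\le CR^{d-1}$ for a cell of scale $R$. For projection kernels, $\log\E e^{tD(\psi)}\le Ct^2\operatorname{Var}D(\psi)$ when $|t|\le1/3$ \cite{BD}. Thus
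\[ \Prob(|D(\psi)|>\delta R^d)\le2\exp(-c\min\{\delta^2R^{d+1},\delta R^d\}), \]
and \eqref{irregular} holds with $d$ in place of $\alpha$. In the original units, this ensemble therefore satisfies $(\E W_p^p)^{1/p}\le Cp^{1/d}N^{-1/d}$ for all finite $p$ and all $d\ge2$.
\end{remark}

\subsection{The asymptotics of $W_\infty$}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorem \ref{thm:order}, each fixed moment of $W_\infty/r_N$ is bounded, so it is enough to prove convergence in probability. Fix $0<\varepsilon<1/10$. By \eqref{holes}, with probability tending to $1$ there is an empty ball of radius $(1-\varepsilon)r_N$, and then $W_\infty\ge\mathrm{cov}(X)\ge(1-\varepsilon)r_N$.

Put $r=(1+\varepsilon)r_N$ and $s=(1+\varepsilon)r$. We show that $W_\infty\le s$ with probability tending to $1$. The proof uses constants $\Lambda,\delta,b$, which will be chosen in this order. Below, $c$ and $C$ do not depend on them.

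\emph{Step 1: three likely events.} The following statements hold with probability tending to $1$.
\begin{enumerate}
\item[(a)] Every point of $M$ is $t$-regular, where $t=Cr$.
\item[(b)] Every closed set $A$ of diameter at most $2br$ satisfies $\sigma(A)\le\mu(A^s)$ and $\mu(A)\le\sigma(A^s)$.
\item[(c)] If $g$ is supported in a ball of radius $2br$, $|g|\le1$, and $g$ is $(1/r)$-Lipschitz, then $|D(g)|\le\delta V$ for all $V\ge\max\{\sigma(\{g\ne0\}),m r^d\}$. Here $m=m(\delta)$ is independent of $b$.
\end{enumerate}
Fix an $r$-net of at most $CN$ points $x$, with a frame at each. Statement (a) follows from \eqref{irregular} and a union bound.

For (b), choose a net point with $A\subseteq B(x,3br)$, and use the coordinates $u\mapsto\exp_x(ru)$. On bounded sets, $\dist/r$ and $\sigma/(\rho r^d)$ agree with their Euclidean counterparts up to a factor $1+o(1)$. Fix a grid of closed cubes of diameter $\varepsilon/2$, and let $\tilde A$ be the union of those that meet $A$. Then $A\subseteq\tilde A$ and $\tilde A^1\subseteq A^s$ in these coordinates. The number of possible sets $\tilde A$ is bounded independently of $N$, and $\kappa r^\alpha=(1+\varepsilon)^\alpha\log N$. By Proposition \ref{prop:main} (ii) and a union bound, there is $\eta>0$ such that, with probability tending to $1$, neither event in \eqref{events} occurs for any $x$ and $\tilde A$. This gives (b), since $\eta$ absorbs the distortion of the volume.

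For (c), consider the $(1/r)$-Lipschitz functions bounded by $1$ and supported in $B(x,3br)$. For any $\eta>0$, this class has an $\eta$-net $\{g_i\}$ in the supremum norm whose size is bounded independently of $N$ and $x$. Put $g_i'=\operatorname{sgn}(g_i)(|g_i|-\eta)_+$. If $\|g-g_i\|_\infty\le\eta$, then $\|g-g_i'\|_\infty\le2\eta$ and $\{g_i'\ne0\}\subseteq\{g\ne0\}$. By Proposition \ref{prop:main} (i), the inequality
\[ |D(g_i')|\le\tfrac\delta2\max\{\sigma(\{g_i'\ne0\}),mr^d\} \]
fails with probability at most $2\exp(-c\delta^{5/2}mr^\alpha)$, which is at most $N^{-2}$ for a suitable $m(\delta)$. Moreover, (a) gives $|D(g-g_i')|\le C\eta(br)^d$, which is at most $\delta V/2$ for small $\eta$. A union bound proves (c).

\emph{Step 2: removing small pieces.} Assume (a)--(c), and suppose that $W_\infty>s$. By \eqref{hall} there is a \emph{violator}, that is, a closed set $A$ with $\sigma(A)>\mu(A^s)$. Choose one for which $\sigma(A^s\setminus A)$ exceeds its infimum over all violators by less than $\min_w\sigma(B(w,s/2))$.

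Call $w$ a \emph{middle point} if $\dist(w,A)=s/2$. Such points exist, because $A\ne\emptyset$ and $A^s\ne M$. For a middle point we have $B(w,s/2)\subseteq A^s\setminus A$. We claim that for every middle point $w$ and every $4s\le\tau\le br$, the annulus
\[ S=\{y:|\dist(y,w)-\tau|\le3s\} \]
contains a middle point. Suppose not, and let $B$ be the closed ball of radius $\tau$ about $w$. The annulus is connected, since $d\ge2$ and its radii are below the injectivity radius. So there are two cases.

If $\dist(\cdot,A)>s/2$ on $S$, then $A\cap B$ and $A'=A\setminus B$ are closed sets with disjoint $s$-neighbourhoods. The first is not a violator by (b), so $A'$ is one.

If $\dist(\cdot,A)<s/2$ on $S$, let $A'=A\cup B$. The finite set $E=X\cap(A')^s\setminus A^s$ lies in $B(w,\tau-3s)$, so $E^s\subseteq B\setminus A$. By (b), $\mu(E)\le\sigma(E^s)\le\sigma(A'\setminus A)$. Again $A'$ is a violator.

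In both cases $(A')^s\setminus A'\subseteq(A^s\setminus A)\setminus B(w,s/2)$. This contradicts the choice of $A$, and proves the claim.

Let $\mathcal{W}$ be a maximal $s$-separated set of middle points, and let $n\ge1$ be its cardinality. Applying the claim with $\tau=10s,20s,\ldots$ gives, for $b\ge100$,
\begin{equation}\label{long}
\#\big(\mathcal{W}\cap B(w,2br)\big)\ge cb\qquad\textrm{for all }w\in\mathcal{W}.
\end{equation}

\emph{Step 3: the contradiction.} Let $f=\min\{1,(2-2\dist(\cdot,A)/s)_+\}$. For $w\in\mathcal{W}$, consider the ball of radius $s/4$ about the midpoint of a shortest path from $w$ to $A$. These balls are disjoint from each other and from $A$, and $f=1$ on them. Hence
\[ \sigma(f)\ge\sigma(A)+c_1nr^d \]
with a constant $c_1>0$. The gradient of $f$ vanishes outside $\bigcup_{w\in\mathcal{W}}B(w,2s)$, so $\int|\nabla f|\dd\sigma\le Cnr^{d-1}$.

Let $R$ be the least power of two with $R\ge\Lambda t$. By (a) and \eqref{large},
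\[ |D(T_Rf)|\le C(\Lambda^{-1/10}+1/r)\,nr^d. \]
We fix $\Lambda$ so that this is at most $c_1nr^d/3$ for large $N$.

The remainder $g=f-T_Rf$ is bounded by $1$, is $(C/r)$-Lipschitz, and vanishes outside $\bigcup_{w\in\mathcal{W}}B(w,C\Lambda r)$. Assume that $b\ge C\Lambda$, and write $g=\sum_zg\psi_z$ with the partition of unity whose scale lies in $(br/2,br]$. Let $n_z=\#(\mathcal{W}\cap B(z,5br))$, so that $\sum_zn_z\le Cn$. If $g\psi_z$ is not identically zero, then $B(z,3br)$ meets $\mathcal{W}$, and so $n_z\ge cb$ by \eqref{long}. Also $\sigma(\{g\psi_z\ne0\})\le C\Lambda^dn_zr^d$. Provided that $cb\ge m(\delta)$, we may apply (c) to $g\psi_z/C$ and sum over $z$. This gives
\[ |D(g)|\le C\delta\Lambda^dnr^d . \]
We fix $\delta$ so that this is at most $c_1nr^d/3$, and then fix $b$ large enough for all the conditions above. Now
\[ \mu(A^s)\ge\mu(f)\ge\sigma(f)-\tfrac23c_1nr^d>\sigma(A), \]
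although $A$ is a violator. Hence $W_\infty\le s=(1+\varepsilon)^2r_N$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AZ} K. Alishahi and M. Zamani, \emph{The spherical ensemble and uniform distribution of points on the sphere}, Electron. J. Probab. 20 (2015).
\bibitem{BMO} C. Beltr\'an, J. Marzo and J. Ortega-Cerd\`a, \emph{Energy and discrepancy of rotationally invariant determinantal point processes in high dimensional spheres}, J. Complexity 37 (2016).
\bibitem{Be1} R. J. Berman, \emph{Sharp asymptotics for Toeplitz determinants and convergence towards the Gaussian free field on Riemann surfaces}, Int. Math. Res. Not. (2012).
\bibitem{Be2} R. J. Berman, \emph{The spherical ensemble and quasi-Monte-Carlo designs}, arXiv:1906.08533.
\bibitem{BC} B. Borda and J.-C. Cuenin, \emph{Smoothing inequalities for transport metrics in compact spaces}, arXiv:2510.21380.
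\bibitem{BGM} B. Borda, P. Grabner and R. W. Matzke, \emph{Riesz energy, $L^2$ discrepancy, and optimal transport of determinantal point processes on the sphere and the flat torus}, arXiv:2308.06216.
\bibitem{BD} J. Breuer and M. Duits, \emph{The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles}, Adv. Math. 265 (2014).
\bibitem{BDG} R. Butez, S. Dallaporta and D. Garc\'ia-Zelada, \emph{On the Wasserstein distance between a hyperuniform point process and its mean}, arXiv:2404.09549.
\bibitem{ESY} D. Elboim, Y. Spinka and O. Yakir, \emph{Optimal matchings of randomly perturbed lattices}, arXiv:2506.16873.
\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{A positive density analogue of the Lieb--Thirring inequality}, Duke Math. J. 162 (2013).
\bibitem{GA1} P. Garc\'ia Arias, \emph{Equidistribution of points in the harmonic ensemble for the Wasserstein distance}, arXiv:2405.17298.
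\bibitem{GA2} P. Garc\'ia Arias, \emph{Quantitative equidistribution of eigenvalues of random normal matrices in the Wasserstein distance}, arXiv:2603.18313.
\bibitem{GLS} G. Gouraud, P. Le Doussal and G. Schehr, \emph{Hole probability for noninteracting fermions in a $d$-dimensional trap}, arXiv:2104.08574.
\bibitem{Ho} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968).
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, Amer. Math. Soc., 2009.
\bibitem{HL} M. Huesmann and T. Lebl\'e, \emph{The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes}, arXiv:2404.18588.
\bibitem{Kn} M. Kneser, \emph{\"Uber den Rand von Parallelk\"orpern}, Math. Nachr. 5 (1951).
\bibitem{Ko} O. Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001).
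\bibitem{LY} R. Lachi\`eze-Rey and D. Yogeshwaran, \emph{Hyperuniformity and optimal transport of point processes}, arXiv:2402.13705.
\bibitem{LS} T. Leighton and P. Shor, \emph{Tight bounds for minimax grid matching with applications to the average case analysis of algorithms}, Combinatorica 9 (1989).
\bibitem{Ru} M. Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J. 160 (2011).
\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{SY} P. W. Shor and J. E. Yukich, \emph{Minimax grid matching and empirical measures}, Ann. Probab. 19 (1991).
\bibitem{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, II. Perturbed lattice}, Israel J. Math. 152 (2006).
\end{thebibliography}

\end{document}
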